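\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\hfrak}{{\mathfrak h}}
\newcommand{\kfrak}{{\mathfrak k}}
\newcommand{\slfrak}{{\mathfrak{sl}}}
\newcommand{\slzh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\deltah}{\hat{\delta}}
\newcommand{\thetah}{{\widehat{\theta}}}
\newcommand{\lact}{\triangleright}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[A short radial part calculation for $\slzh$]{A short radial part calculation for $\slzh$\\ and the Heun KZB-heat equation}
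\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B80, 81R10}
\keywords{Kac-Moody algebras, Onsager algebra, radial part, Verma module, KZB-heat equation}

\begin{document}
\begin{abstract}
Kolb proved that the radial part of the Casimir element of $\slzh$, taken with respect to two characters of the Onsager algebra, is conjugate to the Heun KZB-heat operator. We give a short proof of this theorem. One linear relation is used twice, first for spherical functions and then for the trace on a Verma module. The Weyl group, the denominator identity, and theta functions are not needed. As a by-product, we show that the spherical functions of integrable modules converge for all $\tau$ in the upper half plane.
\end{abstract}

\maketitle

\section{Introduction}
The rank one member of Inozemtsev's family of integrable systems \cite{Ino89} is the Heun Hamiltonian
\begin{align}\label{eq:Heun}
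  \frac{d^2}{dz^2}-\sum_{k=0}^3 l_k(l_k+1)\,\wp_k(z,\tau).
\end{align}
Here $\wp_k(z,\tau)=\wp(z+\omega_k,\tau)$, where $\wp$ is the Weierstrass function with periods $1,\tau$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,\frac12,\frac{1+\tau}{2},\frac{\tau}{2})$. Adding a multiple of $\partial/\partial\tau$ leads to the Heun KZB-heat equation, also called the non-stationary Heun equation. See \cite{AL18} for an account of its appearances.

Trigonometric Calogero-Moser operators arise as radial parts of Casimir elements on symmetric spaces \cite{OP83}. Etingof and Kirillov obtained elliptic operators from traces on modules over affine Lie algebras \cite{EK94}, \cite{EK95}. Kolb \cite{Kol15} then reached the full potential in \eqref{eq:Heun}. He considered two characters $\chi=\chi_{a_0,a_1}$ and $\eta=\chi_{b_0,b_1}$ of the Onsager algebra, which is the subalgebra of $\slzh$ fixed by the Chevalley involution, and the associated radial part $\Pi_{\eta,\chi}(\Omega)$ of the Casimir element. His main result states that conjugation by a square root $\deltah$ of a rescaled Weyl denominator turns $\Pi_{\eta,\chi}(\Omega)$ into the Heun KZB-heat operator with
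\begin{equation}\label{eq:ell}
\begin{aligned}
  l_0&=(a_1-b_1-1)/2, & l_1&=(a_1+b_1-1)/2,\\
  l_2&=(a_0+b_0-1)/2, & l_3&=(a_0-b_0-1)/2,
\end{aligned}
\end{equation}
and that twisted zonal spherical functions yield eigenfunctions \cite[Theorems 4.10, 5.5]{Kol15}. We prove these statements for all complex $a_j,b_j$ as Theorems \ref{thm:formal} and \ref{thm:heat}. Numbered references to \cite{Kol15} are to the arXiv version, in which we correct three misprints, see Remark \ref{rem:misprints}.

The hard step in \cite{Kol15}, the only proof known to us, is the conjugation by $\deltah$. It follows \cite[Theorem 6.1]{EK95}. The denominator identity reduces it to the vanishing of an error term. One places this term in a completed ring of fractions on which the affine Weyl group acts, bounds its poles, applies Looijenga's results on invariant and anti-invariant theta functions, and finally computes the remaining coefficients. This occupies \cite[Subsections 3.2, 3.3 and Proposition 4.8]{Kol15}.

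We replace all of this by the following observation. Let $x_{\pm\alpha}$ be root vectors. The radial part of $\Omega$ is determined by a relation of the form
\begin{align}\label{eq:idea}
  F(x_{-\alpha}x_\alpha)=e^{-2\alpha}F(x_\alpha x_{-\alpha})+\text{boundary term}.
\end{align}
A trace in which the weight $\mu$ is recorded as $e^{2\mu}$ satisfies the same relation without boundary term. For the Verma module of highest weight $-\rho$, the trace of the identity is $\deltah^{-2}$. Hence $\deltah^{-2}$ satisfies a differential equation involving the same vector field as the radial part, and this equation gives the conjugation formula. Moreover, a single calculation yields both the operator and the eigenvalue equation, so that the approximation argument of \cite[Theorem 4.4]{Kol15} is not needed. The only external inputs for the two theorems are the Poincar\'e-Birkhoff-Witt (PBW) theorem, the eigenvalue of $\Omega$ on a highest weight module, and the partial fraction expansion of $1/\sin^2$.

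The individual techniques are not new. Proposition \ref{prop:root} is a form of the rank one calculation of Casselman and Mili\v{c}i\'c \cite{CM82}, \cite[Proposition 4.7]{Kol15}. Reflecting root vectors at two boundaries is also used by Stokman and Reshetikhin \cite{SR22}, who treat spherical functions of Verma modules in finite type. Taking the trace of $\Omega$ is Freudenthal's method \cite[\S 22]{Hum72}, which Bernard \cite{Ber88} and Etingof and Kirillov \cite{EK94} used to derive the KZB-heat equation. The resulting identity \eqref{eq:NS} is known. Up to rescaling it is the lemma in the proof of \cite[Theorem 6.1]{EK95}, and its coefficients give Peterson's recursion for root multiplicities, which is usually derived from the denominator identity, see \cite[Section 3]{Moz07}. Our contribution is to combine the two calculations through \eqref{eq:idea}.

Section \ref{sec:setup} contains the definitions. The formal theorem is proved in Section \ref{sec:rad} and its analytic version in Subsection \ref{sec:heat}. Subsection \ref{sec:conv} is a supplement which strengthens the convergence result of \cite{Kol15}. The appendix recalls one classical series for $\wp$.

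\section{Spherical functions for $\slzh$}\label{sec:setup}
We fix root vectors adapted to the Chevalley involution and recall the definition of twisted zonal spherical functions. The normalizations agree with \cite{Kol15}.

\subsection{The Chevalley involution and the Onsager algebra}
Let $e,f,h$ be the usual basis of $\slfrak_2$, with invariant form normalized by $(e,f)=1$. Write $x^{(n)}=t^n\ot x$. The Lie algebra $\gfrak=\slzh=\C[t,t^{-1}]\ot\slfrak_2\oplus\C c\oplus\C d$ has central element $c$ and brackets
\begin{align*}
  [x^{(m)},\tilde x^{(n)}]=[x,\tilde x]^{(m+n)}+m\delta_{m,-n}(x,\tilde x)c,\qquad [d,x^{(n)}]=nx^{(n)}.
\end{align*}
Its Cartan subalgebra $\hfrak$ has the basis $h_1=h^{(0)},c,d$, whose only nonzero products are $(h_1,h_1)=2$ and $(c,d)=(d,c)=1$. We transport this form to $\hfrak^*$ and write $\partial_\mu\in\hfrak$ for the element corresponding to $\mu\in\hfrak^*$. Define $\alpha_0,\alpha_1,\delta,\rho$ by
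\begin{align*}
  \partial_{\alpha_0}=h_0=c-h_1,\qquad \partial_{\alpha_1}=h_1,\qquad \partial_\delta=c,\qquad \partial_\rho=h_1/2+2d.
\end{align*}
Then $(\rho,\alpha_j)=1$ and $(\rho,\rho)=1/2$. The set $\Phi^+$ of positive roots consists of the imaginary roots $n\delta$ with $n\ge1$, for which $(\alpha,\alpha)=0$, and the real roots $n\delta+\alpha_1$ with $n\ge0$ and $n\delta-\alpha_1$ with $n\ge1$, for which $(\alpha,\alpha)=2$. Let $\Phi^+_0$ and $\Phi^+_1$ be the sets of positive real roots with $n$ odd and $n$ even, respectively.

The Chevalley involution $\thetah$ is $-1$ on $\hfrak$, and it exchanges $e^{(n)}$ with $-f^{(-n)}$ and $h^{(n)}$ with $-h^{(-n)}$. For positive roots set
\begin{align*}
  x_{n\delta+\alpha_1}=i\,e^{(n)},\qquad x_{n\delta-\alpha_1}=i\,f^{(n)},\qquad x_{n\delta}=\tfrac{i}{\sqrt2}\,h^{(n)},\qquad x_{-\alpha}=\thetah(x_\alpha).
\end{align*}
Then $[x_\alpha,x_{-\alpha}]=\partial_\alpha$. The Casimir element is
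\begin{align}\label{eq:Casimir}
  \Omega=\Delta+2\partial_\rho+2\sum_{\alpha\in\Phi^+}x_{-\alpha}x_\alpha,\qquad \Delta=2cd+h_1^2/2.
\end{align}
It acts on any highest weight module of highest weight $\lambda$ by the scalar $(\lambda,\lambda+2\rho)$, see \cite[Corollary 2.6]{Kac90}.

The Onsager algebra $\kfrak=\gfrak^{\thetah}$ has the basis $B_\alpha=x_\alpha+x_{-\alpha}$ for $\alpha\in\Phi^+$. By a character of $\kfrak$ we mean a one-dimensional representation.

\begin{lem}\label{lem:char}
For all $a_0,a_1\in\C$ there is a unique character $\chi=\chi_{a_0,a_1}$ of $\kfrak$ with $\chi(B_{\alpha_j})=a_j$ for $j=0,1$. It satisfies $\chi(B_{n\delta})=0$, and $\chi(B_\alpha)=\pm a_j$ for $\alpha\in\Phi_j^+$, with a sign which depends only on $\alpha$.
\end{lem}
\begin{proof}
Set $A_n=i(e^{(n)}-f^{(-n)})$ and $G_n=h^{(n)}-h^{(-n)}$. Then $B_{n\delta\pm\alpha_1}=\pm A_{\pm n}$ and $B_{n\delta}=iG_n/\sqrt2$. One has
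\begin{align*}
  [A_n,A_0]=G_n,\qquad [G_1,A_n]=2(A_{n+1}-A_{n-1}).
\end{align*}
So a character vanishes on $G_n$, and its value on $A_n$ depends only on the parity of $n$. For existence, take linear combinations of the two homomorphisms $\kfrak\to\C(e-f)\cong\C$ given by evaluation at $t=\pm1$.
\end{proof}
From now on we fix $\chi=\chi_{a_0,a_1}$ and $\eta=\chi_{b_0,b_1}$.

\subsection{Formal series and twisted zonal spherical functions}
Let $\cA$ be the commutative algebra of formal series $\sum_{\mu\in\hfrak^*}\psi_\mu e^\mu$ with complex coefficients which, for each real $C$, have only finitely many nonzero terms with $\mathrm{Re}(\mu,\rho)>C$. It contains all power series in $e^{-\alpha_0},e^{-\alpha_1}$, as well as the algebra $\overline{\C}[P]$ of \cite{Kol15}. An element $H\in\hfrak$ acts on $\cA$ by the derivation $H\lact e^\mu=\mu(H)e^\mu$. Thus $\cA$ is a module over the algebra of differential operators $\cD=\cA\rtimes U(\hfrak)$, whose underlying left $\cA$-module is $\cA\ot U(\hfrak)$. Fractions are expanded in powers of $e^{-\alpha}$ for $\alpha\in\Phi^+$, and infinite sums are taken coefficientwise.

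Let $V$ be a highest weight module of highest weight $\lambda$. Then $\gfrak$ acts on $\overline V=\prod_\mu V_\mu$ from the left and on the full dual $V^*$ from the right. For $\xi\in V^*$ and $w=(w_\mu)\in\overline V$ define
\begin{align*}
  \Psi(\xi\ot w)=\sum_\mu\xi(w_\mu)\,e^\mu\in\cA.
\end{align*}
If $Z\in\gfrak$ has weight $\beta$, then $Zw_\mu=(Zw)_{\mu+\beta}$ and therefore
\begin{align}\label{eq:shift}
  \Psi(\xi Z\ot w)=e^{-\beta}\,\Psi(\xi\ot Zw).
\end{align}
We call $\varphi=\xi\ot w$ a \emph{twisted zonal spherical function} for $V$ if $\xi B=\chi(B)\xi$ and $Bw=\eta(B)w$ for all $B\in\kfrak$. If $V=V(\lambda)$ is the integrable module with dominant integral highest weight $\lambda$, these elements span the space considered in \cite[Theorem 4.10]{Kol15}.

\section{The radial part of the Casimir element}\label{sec:rad}
We first compute the radial part of $\Omega$, then obtain the conjugation formula from a trace, and finally collect the roots into four series. Throughout we use the notation
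\begin{align*}
  p(s)=\frac{s}{(1-s)^2},\qquad n_\alpha=\frac{e^{-2\alpha}}{1-e^{-2\alpha}},\qquad v=\partial_\rho+\sum_{\alpha\in\Phi^+}n_\alpha\partial_\alpha\in\cD.
\end{align*}

\subsection{Radial maps}
Let $\sigma$ be the $\cA$-linear automorphism of $\cA\ot U(\gfrak)$ which multiplies elements of $U(\gfrak)$ of weight $\beta$ by $e^{-\beta}$. Then $\sigma(B_\alpha)=e^{-\alpha}x_\alpha+e^\alpha x_{-\alpha}$. As $e^\alpha-e^{-\alpha}$ is invertible in $\cA$, the elements $\sigma(B_\alpha)$, a basis of $\hfrak$, and the elements $B_\alpha$ together form an $\cA$-basis of $\cA\ot\gfrak$. By the PBW theorem there is hence a unique $\cA$-linear map $\Pi_{\eta,\chi}:\cA\ot U(\gfrak)\to\cD$ such that
\begin{align}\label{eq:Pi}
  \Pi_{\eta,\chi}\big(\sigma(X)\,H\,X'\big)=\chi(X)\eta(X')\,H\qquad\text{for $X,X'\in U(\kfrak)$, $H\in U(\hfrak)$.}
\end{align}
This is the \emph{$(\eta,\chi)$-radial part}. In \cite{Kol15} the same decomposition of $U(\gfrak)$ is formed at a generic point of a torus, and its rational coefficients are then expanded into series. By uniqueness the two definitions agree.

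Let $L$ be a left $\cD$-module. Call a linear map $F:U(\gfrak)\to L$ \emph{radial} if
\begin{align}
  F(H)&=H\,F(1),\label{eq:R1}\\
  F(Xx_\alpha)+F(Xx_{-\alpha})&=\eta(B_\alpha)F(X),\label{eq:R2}\\
  e^{-\alpha}F(x_\alpha X)+e^{\alpha}F(x_{-\alpha}X)&=\chi(B_\alpha)F(X)\label{eq:R3}
\end{align}
for all $H\in U(\hfrak)$, $X\in U(\gfrak)$, and $\alpha\in\Phi^+$. There are two examples. By \eqref{eq:Pi} the restriction of $\Pi_{\eta,\chi}$ to $U(\gfrak)$ is radial, with $L=\cD$ and $F(1)=1$. If $\varphi=\xi\ot w$ is a twisted zonal spherical function, then $F_\varphi(X)=\Psi(\xi\ot Xw)$ is radial, with $L=\cA$ and $F_\varphi(1)=\Psi(\varphi)$. In this case \eqref{eq:R1} and \eqref{eq:R2} hold by definition, and \eqref{eq:R3} follows from \eqref{eq:shift}.

\subsection{Action of the Casimir}
For $\alpha\in\Phi^+$ abbreviate $s=e^{-\alpha}$, $a=\chi(B_\alpha)$, $b=\eta(B_\alpha)$, and set
\begin{align}\label{eq:Ralpha}
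  R_\alpha=\frac{s(a-sb)(b-sa)}{(1-s^2)^2}=-\frac14\Big((a-b)^2p(s)+(a+b)^2p(-s)\Big).
\end{align}
The two expressions agree because $4(a-sb)(b-sa)=(a+b)^2(1-s)^2-(a-b)^2(1+s)^2$.

\begin{prop}\label{prop:root}
Every radial map satisfies $F(x_{-\alpha}x_\alpha)=(n_\alpha\partial_\alpha+R_\alpha)F(1)$.
\end{prop}
\begin{proof}
Write $x_\pm=x_{\pm\alpha}$. Relations \eqref{eq:R2} and \eqref{eq:R3} read
\begin{align*}
  F(Xx_+)=bF(X)-F(Xx_-),\qquad F(x_-X)=saF(X)-s^2F(x_+X).
\end{align*}
For $X=1$, eliminating $F(x_+)$ gives $(1-s^2)F(x_-)=s(a-sb)F(1)$. For $X=x_-$, eliminating $F(x_-x_-)$ gives
\begin{align*}
  F(x_-x_+)=s^2F(x_+x_-)+(b-sa)F(x_-).
\end{align*}
Now insert $F(x_+x_-)=F(x_-x_+)+\partial_\alpha F(1)$ and solve for $F(x_-x_+)$.
\end{proof}

The radial part of $\Omega$ is defined by applying $\Pi_{\eta,\chi}$ to \eqref{eq:Casimir} term by term. The proposition gives
\begin{align}\label{eq:PiOmega}
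  \Pi_{\eta,\chi}(\Omega)=\Delta+2v+2\sum_{\alpha\in\Phi^+}R_\alpha,
\end{align}
and the sums converge because $n_\alpha$ and $R_\alpha$ are power series in $e^{-\alpha}$ without constant term. Now apply the proposition to $F_\varphi$. Only finitely many $x_\alpha$ act nontrivially on a given weight space of $V$, so summation over $\alpha$ yields
\begin{align}\label{eq:eigen}
  \Pi_{\eta,\chi}(\Omega)\lact\Psi(\varphi)=\Psi(\xi\ot\Omega w)=(\lambda,\lambda+2\rho)\,\Psi(\varphi).
\end{align}

\subsection{The trace on a Verma module}
The conjugating element is
\begin{align*}
  \deltah=e^\rho\prod_{\alpha\in\Phi^+}(1-e^{-2\alpha})^{1/2}\in\cA,
\end{align*}
where the square roots are binomial series.

\begin{lem}\label{lem:trace}
One has $\big(\tfrac14\Delta+v\big)\lact\deltah^{-2}=-(\rho,\rho)\,\deltah^{-2}$.
\end{lem}
\begin{proof}
Let $M$ be the Verma module of highest weight $-\rho$. For $X$ of weight zero set
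\begin{align*}
  T(X)=\sum_\mu\tr(X|_{M_\mu})\,e^{2\mu}\in\cA.
\end{align*}
By the PBW theorem $T(1)=\deltah^{-2}$. Hence $T(H)=\frac12H\lact\deltah^{-2}$ for $H\in\hfrak$, and $T(\Delta)=\frac14\Delta\lact\deltah^{-2}$. The trace of $x_{-\alpha}x_\alpha$ on $M_\mu$ equals the trace of $x_\alpha x_{-\alpha}$ on $M_{\mu+\alpha}$, so
\begin{align*}
  T(x_{-\alpha}x_\alpha)=e^{-2\alpha}\,T(x_\alpha x_{-\alpha}).
\end{align*}
As in the previous proof this gives $T(x_{-\alpha}x_\alpha)=n_\alpha T(\partial_\alpha)$. Thus $T(\Omega)=(\frac14\Delta+v)\lact\deltah^{-2}$ by \eqref{eq:Casimir}. On the other hand, $\Omega$ acts on $M$ by $-(\rho,\rho)$.
\end{proof}

\begin{prop}\label{prop:conj}
In $\cD$ one has
\begin{align*}
  \deltah\,(\Delta+2v)\,\deltah^{-1}=\Delta-(\rho,\rho)+\sum_{\alpha\in\Phi^+}(\alpha,\alpha)\,p(e^{-2\alpha}).
\end{align*}
\end{prop}
\begin{proof}
Let $\vep_1,\vep_2,\vep_3$ be an orthonormal basis of the complex space $\hfrak$. Then $\Delta=\sum_j\vep_j^2$ and $v=\sum_jv_j\vep_j$ with $v_j=\rho(\vep_j)+\sum_\alpha n_\alpha\,\alpha(\vep_j)$. Logarithmic differentiation of $\deltah$ shows that $\vep_j\lact\deltah=v_j\deltah$. Set
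\begin{align*}
  N=\sum_jv_j^2,\qquad S=\sum_j\vep_j\lact v_j=-2\sum_{\alpha\in\Phi^+}(\alpha,\alpha)\,p(e^{-2\alpha}).
\end{align*}
Then $\Delta\lact\deltah^{-2}=(4N-2S)\deltah^{-2}$ and $v\lact\deltah^{-2}=-2N\deltah^{-2}$. So Lemma \ref{lem:trace} says that
\begin{align}\label{eq:NS}
  N+S/2=(\rho,\rho).
\end{align}
As $\deltah\,\vep_j\,\deltah^{-1}=\vep_j-v_j$, we obtain
\begin{equation*}
  \deltah\,(\Delta+2v)\,\deltah^{-1}=\sum_j(\vep_j+v_j)(\vep_j-v_j)=\Delta-S-N=\Delta-(\rho,\rho)-S/2.\qedhere
\end{equation*}
\end{proof}

\subsection{Summation over the roots}
For $j=0,1$ define
\begin{align}\label{eq:wpformal}
  \wp_{j,1}=4\pi^2\sum_{\alpha\in\Phi_j^+}p(e^{-\alpha}),\qquad \wp_{j,0}=4\pi^2\sum_{\alpha\in\Phi_j^+}p(-e^{-\alpha}).
\end{align}
In terms of $y=e^{\alpha_1}$ and $q=e^{-\delta}$ these are, term by term, the formal Weierstrass functions $\wp_{j,k}(y,q)$ of \cite[Appendix A]{Kol15}.

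\begin{thm}\label{thm:formal}
Let $\chi=\chi_{a_0,a_1}$ and $\eta=\chi_{b_0,b_1}$ with $a_j,b_j\in\C$. Then $\deltah\,\Pi_{\eta,\chi}(\Omega)\,\deltah^{-1}$ is equal to
\begin{align*}
  \Delta-(\rho,\rho)-\frac{1}{8\pi^2}\sum_{j=0,1}\Big(\big((a_j-b_j)^2-1\big)\wp_{j,1}+\big((a_j+b_j)^2-1\big)\wp_{j,0}\Big).
\end{align*}
If $\varphi$ is a twisted zonal spherical function for a highest weight module of highest weight $\lambda$, then
\begin{align*}
  \deltah\,\Pi_{\eta,\chi}(\Omega)\,\deltah^{-1}\lact\big(\deltah\,\Psi(\varphi)\big)=(\lambda,\lambda+2\rho)\,\deltah\,\Psi(\varphi).
\end{align*}
\end{thm}
\begin{proof}
By \eqref{eq:PiOmega} and Proposition \ref{prop:conj}, the operator is $\Delta-(\rho,\rho)$ plus the sum over $\alpha\in\Phi^+$ of $2R_\alpha+(\alpha,\alpha)p(s^2)$, where $s=e^{-\alpha}$. By Lemma \ref{lem:char} the imaginary roots contribute zero. For $\alpha\in\Phi_j^+$, the same lemma, \eqref{eq:Ralpha}, and the identity $4p(s^2)=p(s)+p(-s)$ give the contribution
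\begin{align*}
  -\frac12\Big(\big((a_j-b_j)^2-1\big)p(s)+\big((a_j+b_j)^2-1\big)p(-s)\Big).
\end{align*}
Summing over $\alpha$ proves the first claim. The second claim is \eqref{eq:eigen}.
\end{proof}

\section{Functional interpretation}\label{sec:functional}
Let $\cH$ be the upper half plane. We regard $e^\mu$ as the function
\begin{align*}
  e^\mu(z,u,\tau)=\exp\big(\pi i\,\mu(zh_1+uc-\tau d)\big)\qquad\text{on $Y=\C\times\C\times\cH$},
\end{align*}
so that $y=e^{2\pi iz}$ and $q=e^{\pi i\tau}$. An element of $\cA$ is said to \emph{converge} on an open subset of $Y$ if it converges there absolutely and locally uniformly. It has \emph{level} $K$ if all its exponents satisfy $\mu(c)=K$. Convergence is preserved by products and, by Cauchy's integral formula, by termwise differentiation.

\subsection{The Heun KZB-heat operator}\label{sec:heat}
As $e^{-\alpha_0}=qy$ and $e^{-\alpha_1}=y^{-1}$, the conditions $|e^{-\alpha_0}|<1$ and $|e^{-\alpha_1}|<1$ define the domain
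\begin{align*}
  D=\{(z,u,\tau)\in Y\,|\,-\mathrm{Im}(\tau)/2<\mathrm{Im}(z)<0\}.
\end{align*}
In the variables $e^{-\alpha_0},e^{-\alpha_1}$, the sums \eqref{eq:wpformal} and the product defining $e^{-\rho}\deltah$ converge normally on the open unit bidisc. The corresponding elements of $\cA$ are the Taylor series of the limits. Hence $\wp_{j,k}$ and $\deltah$ converge on $D$. Let $\eta_1(\tau)=\zeta(z+1,\tau)-\zeta(z,\tau)$, where $\zeta$ is the Weierstrass zeta function.

\begin{thm}\label{thm:heat}
Let $\ell=(l_0,l_1,l_2,l_3)$ be given by \eqref{eq:ell}, and let $\psi\in\cA$ have level $K$ and converge on an open set $D'\subseteq D$. Then $\deltah\,\Pi_{\eta,\chi}(\Omega)\,\deltah^{-1}\lact\psi$ converges on $D'$ to $H_{K,\ell}\,\psi$, where
\begin{align*}
  H_{K,\ell}=\frac{1}{2\pi^2}\Big(4\pi iK\frac{\partial}{\partial\tau}-\frac{\partial^2}{\partial z^2}-\pi^2+\sum_{k=0}^3l_k(l_k+1)\wp_k(z,\tau)+c(\tau)\Big)
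\end{align*}
and $c(\tau)=\eta_1(\tau)\sum_{k=0}^3l_k(l_k+1)$.
\end{thm}
\begin{proof}
The elements $h_1,d,c$ act on $\psi$ as $\frac{1}{\pi i}\frac{\partial}{\partial z}$, $-\frac{1}{\pi i}\frac{\partial}{\partial\tau}$, $K$. So $\Delta-(\rho,\rho)$ gives the first three terms of $H_{K,\ell}$. As $p(s)=p(s^{-1})$, one has
\begin{align*}
  \sum_{\alpha\in\Phi_1^+}p(\pm e^{-\alpha})=\sum_{n\in\Z}p(\pm q^{2n}y),\qquad \sum_{\alpha\in\Phi_0^+}p(\pm e^{-\alpha})=\sum_{n\in\Z}p(\pm q^{2n+1}y).
\end{align*}
Shifting $z$ by $\omega_0,\omega_1,\omega_2,\omega_3$ replaces $y$ by $y,-y,-qy,qy$. By \eqref{eq:csc}, the series $\wp_{1,1},\wp_{1,0},\wp_{0,0},\wp_{0,1}$ therefore converge to $-\wp_k-\eta_1$ for $k=0,1,2,3$, in this order. Their coefficients in Theorem \ref{thm:formal} are $-l_k(l_k+1)/2\pi^2$.
\end{proof}

\begin{rema}\label{rem:misprints}
In the arXiv version of \cite{Kol15}, Theorem 4.10 prints the eigenvalue as $(\lambda,\lambda+\rho)$, although Subsection 4.3 there has the correct value. It also assigns to $\deltah\,\Psi(\varphi)$ the level $\lambda(c)$, whereas $\rho(c)=2$ makes this level $\lambda(c)+2$. Finally, Theorem 5.5 there has the opposite sign in $c(\tau)$. The sign given above agrees with the relation $\wp_{1,1}=-\wp-\eta_1$, which is also recorded in the appendix of \cite{Kol15}.
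\end{rema}

\subsection{Convergence of eigenfunctions}\label{sec:conv}
The proof of the main theorem is now complete. In \cite[Proposition 5.6]{Kol15}, Weyl group invariance is used once more, to show that $\Psi(\varphi)$ converges on the part of $D$ where $\mathrm{Im}(\tau)$ is large, provided that $\eta=\chi$. A coefficient estimate in the style of Gangolli \cite{Gan71} removes these restrictions. We use the standard fact that $(\mu,\mu)\le(\lambda,\lambda)$ for every weight $\mu$ of the integrable module $V(\lambda)$, see \cite[Proposition 11.4]{Kac90}.

\begin{prop}
Let $\lambda$ be dominant integral with $\lambda(c)=K$, and let $\varphi$ be a twisted zonal spherical function for $V(\lambda)$. Then $\Psi(\varphi)$ converges on $Y$. Hence $\deltah\,\Psi(\varphi)$ is holomorphic on $D$ and solves $H_{K+2,\ell}\,\psi=(\lambda,\lambda+2\rho)\psi$.
\end{prop}
\begin{proof}
Write $\Psi(\varphi)=\sum_\beta\psi_\beta e^{\lambda-\beta}$, where $\beta=k\alpha_0+l\alpha_1$ with $k,l\ge0$, and set $|\beta|=k+l$. Suppose that $\psi_\beta\ne0$. Then $\mu=\lambda-\beta$ is a weight of $V(\lambda)$, so $2(k-l)^2=(\beta,\beta)\le2(\lambda,\beta)\le2K|\beta|$. Thus
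\begin{gather*}
  |k-l|\le\sqrt{K|\beta|},\qquad |\mu(h_j)|\le K+2\sqrt{K|\beta|},\\
  (\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)\ge2(\rho,\beta)=2|\beta|.
\end{gather*}
By \eqref{eq:PiOmega} one has $\Pi_{\eta,\chi}(\Omega)=\Delta+2\partial_\rho+g_0h_0+g_1h_1+g_2$, where the $g_j$ are power series in $e^{-\alpha_0},e^{-\alpha_1}$ without constant term which converge on the open unit bidisc. Let $m_\gamma$ be the sum of the absolute values of their coefficients at $e^{-\gamma}$. Comparing coefficients of $e^\mu$ in \eqref{eq:eigen} gives, with a constant $C$ independent of $\beta$,
\begin{align*}
  2|\beta|\,|\psi_\beta|\le C\sqrt{|\beta|}\,\sum_{\gamma\ne0}m_\gamma\,|\psi_{\beta-\gamma}|.
\end{align*}
Fix $0<r<1$. For large $|\beta|$ one has $C\sum_\gamma m_\gamma r^{|\gamma|}\le2\sqrt{|\beta|}$, and then $r^{|\beta|}|\psi_\beta|$ is at most the maximum of $r^{|\beta'|}|\psi_{\beta'}|$ over $|\beta'|<|\beta|$. Hence $r^{|\beta|}|\psi_\beta|$ is bounded. On a compact subset of $Y$, and for $\psi_\beta\neq0$, one has
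\begin{align*}
  |e^{-\beta}|=|q|^{|\beta|/2}\big(|q|^{1/2}|y|\big)^{k-l}\le r_0^{|\beta|}\,C_0^{\sqrt{|\beta|}}
\end{align*}
with constants $r_0<1$ and $C_0$. Choosing $r>r_0$ proves convergence. The last claim follows from Theorems \ref{thm:formal} and \ref{thm:heat}.
\end{proof}

\appendix
\section{The Weierstrass $\wp$-function}
With $y=e^{2\pi iz}$ and $q=e^{\pi i\tau}$ one has the classical expansion
\begin{align}\label{eq:csc}
  \wp(z,\tau)+\eta_1(\tau)=\sum_{n\in\Z}\frac{\pi^2}{\sin^2\pi(z+n\tau)}=-4\pi^2\sum_{n\in\Z}p(q^{2n}y).
\end{align}
The second equality holds term by term. For the first, sum the defining series of $\wp$ over the period $1$ first, using $\sum_{m\in\Z}(z+m)^{-2}=\pi^2/\sin^2\pi z$. This shows that the two sides differ by a function of $\tau$ alone. Both sides integrate to zero along a horizontal segment of length one which avoids the poles, because $\wp=-\zeta'$ and because $\cot\pi z$ has period $1$. So they are equal.

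\end{document}
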